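\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cC}{{\cal C}}
\newcommand{\dD}{{\cal D}}
\newcommand{\hH}{{\cal H}}
\newcommand{\oO}{{\cal O}}
\newcommand{\Dl}{{\cal D}^{\le0}}
\newcommand{\Dg}{{\cal D}^{\ge1}}
\newcommand{\tl}{\tau_{\le0}}
\newcommand{\tg}{\tau_{\ge1}}
\newcommand{\lc}{\longrightarrow}
\newcommand{\uc}{\dashrightarrow}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{LEM}{Lemma}
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newenvironment{ITEM}[1]{\begin{trivlist}\item[\hspace{\labelsep}%
{\bf#1}]}{\end{trivlist}}
\newenvironment{PROOF}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}

\begin{document}

\title{A short proof of Bondal's theorem\\ on consistent chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
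\maketitle

\section*{Introduction}

Take two chains of $t$-structures in a triangulated category and start
forming intersections and unions. Why should one be able to go on? The
$t$-structures are only partially ordered, and at every step the existence
of the next one has to be proved.

Bondal \cite{Bon} introduced two conditions on a pair of $t$-structures,
{\em lower} and {\em upper consistency}, which provide a single step. He
collected their properties in the eight axioms of a {\em set with
consistencies}, and proved that a consistent pair of chains in such a set
generates a distributive lattice \cite[Theorem 19]{Bon}. This extends
Birkhoff's theorem on two chains in a modular lattice \cite[III.7]{Bir}.
We give a short proof of Bondal's theorem, for abstract sets with
consistencies as well as for $t$-structures.

The proof in \cite{Bon} has three stages. The existence of the relevant
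sums and products comes first (Lemma 16 and Proposition 17 there). A second
induction, which keeps track of consistency with all members of both
chains, turns sums of products into products of sums (Proposition 18).
Distributivity is then obtained by constructing a universal lattice with
consistencies, as a colimit of successive quotients (Proposition 14), and
comparing it with a lattice of plane diagrams.

Our main observation is that one of Bondal's modularity laws and its dual
feed each other: {\em the consistency in the conclusion of either law is
the hypothesis needed to apply the other one next}. A single recursion
therefore constructs an element and displays it both as a sum of products
and as a product of sums. No separate existence proof and no universal
lattice are needed. Five of the eight axioms are not used at all, and a
sixth is used only for the extreme elements $\zero$ and $\one$.

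For $t$-structures this leaves, up to duality, one law to verify. Our
second observation is that its equation just says that taking the preimage
under a truncation functor commutes with intersection. The resulting few
lines take the place of Propositions 5--8, Lemma 9 and Theorem 12 of
\cite{Bon}.

Several ingredients are borrowed. The identity between a sum of products
and a product of sums is Birkhoff's. It was proved under weaker modularity
assumptions by Stanley \cite{St}, Thomas \cite{Th}, and Foldes and
Woodroofe \cite{FW}. These authors work inside a lattice, where the
question of existence does not arise. The two modular equations in our
recursion also occur in Bondal's proof of his Proposition 18, where their
hypotheses are drawn from the other axioms. We pass from the identity to
distributivity in the way Thomas does in \cite{Th}: one side respects sums
and the other respects products.

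The last section recovers Bondal's application to perverse coherent
sheaves. No result of \cite{Bon} is assumed anywhere; its statements are
numbered as in the arXiv version.

\section{Consistency and modularity for $t$-structures}

\subsection{The order on $t$-structures}

A {\em $t$-structure} $x$ in a triangulated category $\dD$ consists of
strictly full subcategories $\Dl_x$ and $\Dg_x$, stable under $[1]$ and
$[-1]$ respectively, such that $\Hom(\Dl_x,\Dg_x)=0$ and every object $F$
fits into an exact triangle
$$
\tl^xF\to F\to\tg^xF,\qquad \tl^xF\in\Dl_x,\quad \tg^xF\in\Dg_x.
$$
We use only the following standard facts \cite[1.3]{BBD}. The triangle is
unique up to isomorphism. Each of the two subcategories is the orthogonal
of the other, hence is closed under extensions. An object $F$ lies in
$\Dl_x$ iff $\tg^xF=0$, and in $\Dg_x$ iff $\tl^xF=0$.

Write $x\le y$ if $\Dl_x\subset\Dl_y$, or equivalently
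$\Dg_y\subset\Dg_x$. There is a least element $\zero=(0,\dD)$ and a
greatest element $\one=(\dD,0)$.

In any partially ordered set, we write infima (intersections) as products
and suprema (unions) as sums. If there is a $t$-structure with
$\Dl=\bigcap_i\Dl_{x_i}$, it is the product of the $x_i$, and this product
is called {\em naive}. A naive sum is likewise a $t$-structure with
$\Dg=\bigcap_i\Dg_{x_i}$.

\subsection{Consistent pairs}

\begin{ITEM}{Definition \cite{Bon}.}
Lower consistency $x\lc y$ and upper consistency $x\uc y$ of an ordered
pair of $t$-structures mean the following:
$$
x\lc y:\quad \tl^x\Dl_y\subset\Dl_y,
\qquad\qquad
x\uc y:\quad \tg^y\Dg_x\subset\Dg_x.
$$
A pair with both properties is {\em consistent}.
\end{ITEM}

Comparable $t$-structures are consistent in either order: the truncation
in question either takes all its values in the given subcategory or is the
identity on it. Passing to $\dD^{op}$ reverses the order and turns
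$x\lc y$ into $y\uc x$. We call this duality.

The next lemma is \cite[Proposition 4]{Bon}, together with a triangle used
in the proof of Proposition 7 there.

\begin{LEM}\label{pair}
If $z\lc y$, then $zy$ exists and is naive, every $F\in\dD$ has an exact
triangle
\begin{equation}\label{tri}
\tg^z\tl^yF\to\tg^{zy}F\to\tg^yF,
\end{equation}
and
\begin{equation}\label{prod}
F\in\Dg_{zy}\iff\tl^yF\in\Dg_z.
\end{equation}
Dually, if $x\uc y$, then $x+y$ exists and is naive, and
\begin{equation}\label{sum}
F\in\Dl_{x+y}\iff\tg^xF\in\Dl_y.
\end{equation}
\end{LEM}

\begin{PROOF}
The subcategory $\cC=\Dl_z\cap\Dl_y$ is stable under $[1]$ and, by
consistency, contains $F_-=\tl^z\tl^yF$. Let $F_+$ be a cone of the
composite $F_-\to\tl^yF\to F$. The octahedron axiom gives a triangle
(\ref{tri}) with $F_+$ in the middle. Its outer terms lie in $\cC^\bot$,
hence so does $F_+$. Thus $(\cC,\cC^\bot)$ is a $t$-structure with
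truncations $F_-$ and $F_+$. Both sides of (\ref{prod}) say that $F_-=0$.
\end{PROOF}

\subsection{The modularity law}

The following statements are parts of \cite[Theorems 12 and 13]{Bon}.

\begin{PROP}\label{mod}
Let $x,y,z$ be $t$-structures.
\begin{itemize}
\item[$(M)$] If $x\le z$, $\ x\uc y$ and $z\lc y$, then
$$
x\uc zy\qquad\mbox{and}\qquad x+zy=z(x+y).
$$
\item[$(M')$] If $x\le z$, $\ y\uc x$ and $y\lc z$, then
$$
x+y\lc z\qquad\mbox{and}\qquad (x+y)z=x+yz.
$$
\end{itemize}
All the sums and products in the conclusions exist and are naive.
\end{PROP}

\begin{PROOF}
The two statements are dual; we prove $(M)$. Let $F\in\Dg_x$. The left
term of (\ref{tri}) lies in $\Dg_z\subset\Dg_x$, and the right term lies
in $\Dg_x$ because $x\uc y$. So the middle term lies in $\Dg_x$, that is,
$x\uc zy$.

Now take the preimage of $\Dl_{zy}=\Dl_z\cap\Dl_y$ under $\tg^x$. Since
$x\uc zy$, $\ x\uc z$ and $x\uc y$, formula (\ref{sum}) applies to all
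three terms and gives
$$
\Dl_{x+zy}=\Dl_{x+z}\cap\Dl_{x+y}.
$$
As $x+z=z$, this says that $x+zy$ is the naive product of $z$ and $x+y$.
\end{PROOF}

\section{Pairs of chains in a partially ordered set}

\subsection{The axioms}\label{axioms}

Let $P$ be a partially ordered set with $\zero$ and $\one$, equipped with
two binary relations $\lc$ and $\uc$, such that $xy$ exists whenever
$x\lc y$, and $x+y$ exists whenever $x\uc y$. As before, a pair that
belongs to both relations is called consistent. We assume that
\begin{itemize}
\item[\it i)] $\zero$ and $\one$ are consistent with every element, in
either order;
\item[\it ii)] $(M)$ and $(M')$ hold, each equation including the
existence of its two sides.
\end{itemize}
Every set with consistencies in the sense of \cite[2.1]{Bon} satisfies
these conditions by definition: {\it i)} is a special case of its axiom
$SC1$, while $(M)$ and $(M')$ are parts of $SC5$ and $SC5'$. By section~1,
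the $t$-structures in $\dD$ satisfy them too.

Sums and products are always taken in $P$. They can be regrouped: if
$\sup S$ and $\sup S'$ exist, then $S\cup S'$ and $\{\sup S,\sup S'\}$
have the same upper bounds, so a supremum of either set is a supremum of
the other, and dually. A {\em sublattice} of $P$ is a subset in which any
two elements have a sum and a product, both lying in the subset.

\subsection{The recursion}

\begin{PROP}\label{rec}
Let $\one=a_0\ge a_1\ge\dots\ge a_n=\zero$ and $b_1\le\dots\le b_n$ be
elements of $P$ with $a_{k-1}\lc b_k$ and $a_k\uc b_k$ for $1\le k\le n$.
Then
\begin{equation}\label{id}
\sum_{k=1}^n a_{k-1}b_k=\prod_{k=1}^n(a_k+b_k);
\end{equation}
in particular, both sides exist.
\end{PROP}

\begin{PROOF}
Start from $s_0=\zero$ and $r_0=a_0+s_0=\one$, and put
$$
s_k=r_{k-1}b_k,\qquad r_k=a_k+s_k.
$$
We show by induction that these elements exist and that $a_k\uc s_k$. For
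$k=0$ this is axiom {\it i)}.

Let $k\ge1$. We have $s_{k-1}\le b_k$, since $s_0=\zero$ and
$s_{k-1}\le b_{k-1}$ for $k>1$. Also $a_{k-1}\uc s_{k-1}$ and
$a_{k-1}\lc b_k$. Hence $(M')$ applies to
$(x,y,z)=(s_{k-1},a_{k-1},b_k)$ and gives
\begin{equation}\label{s}
r_{k-1}\lc b_k,\qquad s_k=s_{k-1}+a_{k-1}b_k.
\end{equation}
We also have $a_k\le a_{k-1}\le r_{k-1}$ and $a_k\uc b_k$. With the
consistency just obtained, $(M)$ applies to $(x,y,z)=(a_k,b_k,r_{k-1})$
and gives
\begin{equation}\label{r}
a_k\uc s_k,\qquad r_k=r_{k-1}(a_k+b_k).
\end{equation}
This completes the induction. By (\ref{s}) and (\ref{r}), the two sides of
(\ref{id}) are $s_n$ and $r_n$. They are equal because $a_n=\zero$.
\end{PROOF}

\subsection{The lattice generated by two chains}

A pair $(A,B)$ of chains in $P$, finite or not, is {\em consistent} if
$(a,b)$ is consistent for all $a\in A$, $b\in B$. By axiom {\it i)},
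adjoining $\zero$ and $\one$ to both chains preserves this property. As in
\cite{Bon}, we adjoin them in order to write down the elements of the
lattice; the original chains generate a sublattice of it.

\begin{THM}\label{main}
Let $P$ be as in \ref{axioms}, for instance any set with consistencies.
A consistent pair of chains $(A,B)$ generates a distributive sublattice
$L$ of $P$. Every element of $L$ has the form
\begin{equation}\label{form}
x_1y_1+\dots+x_my_m,\qquad
x_1>\dots>x_m\mbox{ in }A,\quad y_1<\dots<y_m\mbox{ in }B.
\end{equation}
\end{THM}

\begin{PROOF}
First let $A=\{\one=a_0>\dots>a_n=\zero\}$ be finite. The nondecreasing
sequences $\beta=(b_1,\dots,b_n)$ in $B$ form a lattice $\Lambda$ under
termwise $\max$ and $\min$. It is distributive, being a sublattice of a
product of chains. Let $f(\beta)\in P$ be the element (\ref{id}).

Both $a_{k-1}b$ and $a_k+b$ are monotone functions of $b$ in the chain
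$B$, so they commute with $\max$ and $\min$. Therefore the left and the
right side of (\ref{id}) give, respectively,
$$
f(\max(\beta,\beta'))=f(\beta)+f(\beta'),\qquad
f(\min(\beta,\beta'))=f(\beta)f(\beta').
$$
So $L=f(\Lambda)$ is a sublattice of $P$, and it is distributive as a
homomorphic image of $\Lambda$.

The constant sequence $b$ is mapped to $b$, and the sequence of $i$ terms
$\zero$ followed by $n-i$ terms $\one$ is mapped to $a_i$. Thus $L$
contains $A$ and $B$, and by (\ref{id}) it is generated by them. To get
(\ref{form}), omit from the sum in (\ref{id}) each term with
$b_k=b_{k-1}$; it is dominated by the preceding term.

If $A$ is infinite, take the union of the lattices attached to its finite
subchains containing $\zero$ and $\one$. Any finitely many elements of the
union lie in one of these lattices, so all the assertions persist.
\end{PROOF}

For $t$-structures the same formulas describe the lattice explicitly.

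\begin{PROP}\label{naive}
If $P$ is the set of $t$-structures in $\dD$, then all finite sums and
products in $L$ are naive. In the notation of the preceding proof,
\begin{align*}
\Dl_{f(\beta)}&=\bigcap_k\Dl_{a_k+b_k}
 =\{F\mid\tg^{a_k}F\in\Dl_{b_k}\mbox{ for }1\le k\le n\},\\
\Dg_{f(\beta)}&=\bigcap_k\Dg_{a_{k-1}b_k}
 =\{F\mid\tl^{b_k}F\in\Dg_{a_{k-1}}\mbox{ for }1\le k\le n\}.
\end{align*}
\end{PROP}

\begin{PROOF}
The operations in (\ref{s}) and (\ref{r}) are naive by
proposition~\ref{mod}. This gives the first equality in each line, and
lemma~\ref{pair} gives the second. Intersecting term by term, we find
$\Dl_{f(\beta)}\cap\Dl_{f(\beta')}=\Dl_{f(\min(\beta,\beta'))}$, and
likewise for $\Dg$ and $\max$.
\end{PROOF}

\begin{ITEM}{Remark.}
Neither of the two laws can be omitted. In the pentagon lattice
$\{\zero,a,b,b',\one\}$ with $b<b'$, let both relations consist of all
ordered pairs except $(b,a)$ and $(b',a)$. For $x\le z$, a conclusion of
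$(M)$ can fail only when $x\in\{b,b'\}$ and $y=a$, which its hypothesis
$x\uc y$ excludes. So {\it i)} and $(M)$ hold, yet the consistent pair of
chains $\{a\}$, $\{b,b'\}$ generates the whole pentagon, which is not
distributive. The dual example satisfies $(M')$.
\end{ITEM}

\section{Application to coherent sheaves}

\subsection{The dual $t$-structure and supports}

Let $X$ be a scheme of finite type over a field, $\dD=\dD^b_{\rm coh}(X)$,
and $D$ the Grothendieck duality functor. Recall from \cite{RD} that $D$
is an exact anti-equivalence of $\dD$ with $D^2\simeq{\rm id}$, that it
commutes with restriction to open subsets, and that
$\iota_*DF\simeq R{\cal H}om(\iota_*F,\oO)[l]$ for a closed embedding
$\iota\colon X\to\mathbb{A}^l$.

For a coherent sheaf $G$ on $\mathbb{A}^l$, the sheaf
${\cal E}xt^q(G,\oO)$ vanishes for $q<\mathop{\rm codim}\Supp G$ and is
supported in codimension at least $q$. These are standard consequences of
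the fact that the depth and the global dimension of a regular local ring
both equal its dimension \cite[\S\S16--19]{Mat}. Working locally, we obtain
for every coherent sheaf $G$ on $X$:
\begin{equation}\label{est}
\hH^j(DG)=0\ \mbox{ for }j<-\dim\Supp G,\qquad
\dim\Supp\hH^j(DG)\le-j.
\end{equation}
Here $\dim\emptyset=-\infty$.

Let $t_p=(\dD^{\le p},\dD^{\ge p+1})$, $p\in\zz$, be the shifts of the
standard $t$-structure. The shifts $\tilde t_q$, $q\in\zz$, of the
{\em dual} $t$-structure are given by
$$
\tilde\dD^{\le q}=D(\dD^{\ge-q}),\qquad
\tilde\dD^{\ge q+1}=D(\dD^{\le-q-1}).
$$
They have a well-known description by supports (cf.\ \cite{Bez},
\cite{Kash}).

\begin{LEM}\label{supp}
$F\in\tilde\dD^{\le q}$ iff $\dim\Supp\hH^i(F)\le q-i$ for all $i$.
\end{LEM}

\begin{PROOF}
After a shift, $q=0$. Both conditions are stable under extensions and
under $[1]$. If $F$ satisfies the second, it is an iterated extension of
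shifted sheaves $G[-i]$ with $\dim\Supp G\le-i$, and
$D(G[-i])\in\dD^{\ge0}$ by the first half of (\ref{est}). If $F$ satisfies
the first, it is an iterated extension of objects $(DG)[j]$ with $G$ a
sheaf and $j\ge0$, and the second half of (\ref{est}) applies.
\end{PROOF}

\subsection{The lattice of perverse $t$-structures}

We can now recover \cite[Theorem 21 and Proposition 22]{Bon}.

\begin{THM}
The chains $\{t_p\}$ and $\{\tilde t_q\}$ form a consistent pair. They
generate a distributive lattice of $t$-structures, in which all finite
sums and products are naive.
\end{THM}

\begin{PROOF}
A standard truncation keeps some cohomology sheaves and kills the others.
Hence $\tau_{\le p}\tilde\dD^{\le q}\subset\tilde\dD^{\le q}$ by
lemma~\ref{supp}. Applying $D$, we get
$\tilde\tau_{\ge-p}\dD^{\ge-q}\subset\dD^{\ge-q}$, where $\tilde\tau$
denotes truncation for the dual $t$-structure. As $p$ and $q$ are
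arbitrary, these inclusions are the lower and the upper consistency of the
chains. Theorem~\ref{main} and proposition~\ref{naive} give the rest.
\end{PROOF}

By proposition~\ref{naive} and lemma~\ref{supp}, the subcategories $\Dl$
of the members of this lattice (with $\zero$ and $\one$ adjoined) are
exactly those defined by finitely many conditions of the form
$$
\dim\Supp\hH^i(F)\le q-i\quad\mbox{for all }i>p,
$$
where $p,q\in\zz\cup\{\pm\infty\}$. These are support conditions for the
perverse coherent $t$-structures of Deligne, Bezrukavnikov \cite{Bez} and
Kashiwara \cite{Kash}, with perversity depending only on dimension.

\end{document}
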